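\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dimh}{dim_H}
\newcommand{\T}{\mathbb{T}}

\title[A short proof of a mass transference principle]{A short proof
  of a mass transference principle with large intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  I give a short proof of T.~Persson's mass transference principle
  for general shapes, including the large intersection property. It
  uses Lebesgue's differentiation theorem, the Cauchy--Schwarz
  inequality and one nested sequence of cubes.

  The main point is that a cover of the limsup-set with finite
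  $t$-dimensional sum has to cover Lebesgue almost every point.
\end{abstract}

\maketitle

\section{The mass transference principle}

Suppose that the balls $B_j$ have radii tending to zero, and that
Lebesgue almost every point lies in infinitely many of them. A mass
transference principle says that if the sets $U_j \subset B_j$ are not
too small, then
\[
E_U = \limsup_{j \to \infty} U_j
= \bigcap_{n=1}^\infty \bigcup_{j=n}^\infty U_j
\]
has large Hausdorff dimension. When the $U_j$ are balls, such results
are due to S.~Jaffard \cite{jaffard} and to V.~Beresnevich and
S.~Velani \cite{beresnevichvelani}.

H.~Koivusalo and M.~Rams \cite{koivusalorams} allowed arbitrary open
sets $U_j$, of large enough Hausdorff content. They construct a Cantor
subset of $E_U$ and estimate the local dimension of a measure on it.
W.~Zhong \cite{zhong} obtained the corresponding result for Hausdorff
measures.

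T.~Persson \cite{persson} measured the size of $U_j$ by its Riesz
energy, and proved that $E_U$ is a set with large intersections in the
sense of K.~Falconer \cite{falconer}. This is Theorem~\ref{the:main}
below. He selects disjoint balls by Vitali's covering lemma, builds
from them a sequence of measures of bounded energy, and applies a
Frostman type lemma \cite{perssonreeve}, which in turn rests on
Falconer's theory.

The closest later works are by S.~Eriksson-Bique \cite{erikssonbique}
and Y.~He \cite{he}, who gave simplified proofs of more general
principles in metric spaces. Both proceed in two stages. First the
unions $\bigcup_{j \geq n} U_j$ are shown to have large content in
every ball. Then a separate theorem carries this bound over to their
intersection. In particular, Persson's theorem follows from
\cite[Theorems~2.4 and~2.5]{he}.

The proof in this paper needs neither stage. In short, it goes as
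follows. Take cubes $Q_i$ with $\sum |Q_i|^t < \infty$. Near a typical
point outside their union, these cubes are too sparse to cover almost
all of a set $U_j$. So if the cubes miss a set of positive Lebesgue
measure, then they miss a set of positive measure in some $U_j$.
Repeating this inside $U_j$, we arrive at a point of $E_U$ which they
miss. No disjoint family of balls is selected, no mass is distributed,
and no theorem on large intersections is used. Since we only keep
track of whether a measure is positive, there are no constants to
control from one step to the next.

The ingredients are classical. Finding a point that escapes a given
cover by means of nested intervals is an old method, used for instance
by A.~Baker and W.~M.~Schmidt \cite{bakerschmidt}, and nested balls
are also used in \cite{erikssonbique}. Our nesting is that of the
proof of Baire's theorem. Inequality \eqref{eq:cs} is a form of the
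usual comparison between energy and content, another form of which is
in \cite[Section~3]{persson}. What seems new is to combine these with
Lemma~\ref{lem:sparse}, so that positive Lebesgue measure outside the
cover is all that has to be preserved.

Section~\ref{sec:large} contains the definitions and the one lemma
that we need, and Section~\ref{sec:results} contains the statements.
The proofs are in Sections~\ref{sec:proof} and~\ref{sec:lemma}. The
Appendix, which is not needed for Persson's theorem, shows that the
argument also works with content in place of energy.

\section{Sets with large intersections} \label{sec:large}

We work in the torus $\T^d = \mathbb{R}^d / \mathbb{Z}^d$, with
Lebesgue measure $\lambda$ and distance $|x-y|$. The dyadic cubes of
$\T^d$ are the usual half-open dyadic subcubes of $[0,1)^d$, and $|Q|$
is the Euclidean diameter of the cube $Q$. Two dyadic cubes are either
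disjoint or nested. For $F \subset \T^d$, put
\[
\mathscr{M}_\infty^t (F) = \inf \biggl\{\, \sum_i |Q_i|^t :
\text{the $Q_i$ are dyadic cubes covering } F \,\biggr\}.
\]
As in \cite{persson}, Falconer's class $\mathscr{G}^s (\T^d)$ consists
of the $G_\delta$-sets $F$ such that
\begin{equation} \label{eq:class}
  \mathscr{M}_\infty^t (F \cap D) \geq |D|^t
\end{equation}
for every dyadic cube $D$ and every $0 < t < s$. Since
$\mathscr{M}_\infty^t$ is comparable to the $t$-dimensional Hausdorff
content, every such set has $\dimh F \geq s$.

To verify \eqref{eq:class}, it is enough to consider covers by
disjoint dyadic subcubes $Q_i$ of $D$. Indeed, a cube containing $D$
contributes at least $|D|^t$ by itself, and if there is no such cube,
we keep only the maximal cubes among those that meet $D$. For disjoint
subcubes of $D$ and $t \leq d$, we have
\begin{equation} \label{eq:volume}
  \frac{\lambda \bigl( \bigcup_i Q_i \bigr)}{\lambda (D)}
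  = \sum_i \biggl( \frac{|Q_i|}{|D|} \biggr)^d
  \leq \sum_i \biggl( \frac{|Q_i|}{|D|} \biggr)^t .
\end{equation}
Hence \eqref{eq:class} holds if every such cover with $\sum |Q_i|^t <
\infty$ covers almost all of $D$.

The next lemma says that a family of cubes with finite sum is sparse
near almost every point that it misses.

\begin{lemma} \label{lem:sparse}
  Let $0 < t < d$, and let $Q_i$ be disjoint dyadic cubes with $\sum
  |Q_i|^t < \infty$. Put
  \[
  H = \bigcup_i Q_i \qquad \text{and} \qquad
  S(A) = \sum_{i \,:\, Q_i \cap A \neq \emptyset} |Q_i|^t .
  \]
  Then for almost every $x \notin H$ we have $S(B(x,r)) = o(r^d)$ as
  $r \to 0$.
\end{lemma}

\section{The results} \label{sec:results}

Throughout, $B_j = B(x_j, r_j)$ are balls in $\T^d$ such that $r_j \to
0$ and $E = \limsup_{j \to \infty} B_j$ has full Lebesgue measure. The
sets $U_j \subset B_j$ are open and non-empty, and $E_U = \limsup_{j
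  \to \infty} U_j$. For $0 < t < d$, the Riesz energy of a set $U$ is
\[
I_t (U) = \int_U \int_U |x-y|^{-t} \, \mathrm{d}x \, \mathrm{d}y .
\]

\begin{theorem}[{Persson \cite[Theorem~3.1]{persson}}]
  \label{the:main}
  Let
  \[
  s = \sup \biggl\{\, t \in (0,d) : \sup_j \frac{I_t (U_j) \lambda
    (B_j)}{\lambda (U_j)^2} < \infty \,\biggr\}.
  \]
  Then $E_U \in \mathscr{G}^s (\T^d)$ and $\dimh E_U \geq s$.
\end{theorem}

The restriction $t < d$ loses nothing, since non-empty open sets have
infinite energy when $t \geq d$. We obtain the theorem from the
following statement about covers.

\begin{proposition} \label{pro:cover}
  Let $0 < t < d$, and suppose that there is a constant $K$ with
  \begin{equation} \label{eq:energy}
    I_t (U_j) \lambda (B_j) \leq K \lambda (U_j)^2
    \qquad \text{for all } j.
  \end{equation}
  Let $D$ be a dyadic cube. If disjoint dyadic cubes $Q_i$ cover $E_U
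  \cap D$ and $\sum |Q_i|^t < \infty$, then they cover Lebesgue almost
  all of $D$.
\end{proposition}

There is no loss in the exponent here, so the proposition also gives a
Hausdorff measure statement, known from \cite{zhong, he}. It shows
that a dyadic cover of $E_U \cap D$ with all $|Q_i| \leq \delta$ has
$\sum |Q_i|^t \geq \delta^{t-d} |D|^d$. Hence \eqref{eq:energy}
implies that $\mathscr{H}^t (E_U \cap D) = \infty$.

\section{Proof of Theorem~\ref{the:main}} \label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{pro:cover}]
  Let $H$ and $S$ be as in Lemma~\ref{lem:sparse}. Call a measurable
  set $A$ \emph{exposed} if $\lambda (A \setminus H) > 0$. We have to
  show that $D$ is not exposed.

  \smallskip
  \emph{Step 1. An exposed dyadic cube $Q$ contains exposed sets $U_j$
    with arbitrarily large $j$.}

  By the Cauchy--Schwarz inequality, applied to the sum over the cubes
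  that meet $U_j$,
  \begin{equation} \label{eq:cs}
    \begin{split}
      \lambda (U_j \cap H)^2
      &= \biggl( \sum_i \lambda (U_j \cap Q_i) \biggr)^2 \\
      &\leq S(U_j) \sum_i \frac{\lambda (U_j \cap Q_i)^2}{|Q_i|^t}
      \leq S(U_j) I_t (U_j).
    \end{split}
  \end{equation}
  The last inequality holds because the sets $(U_j \cap Q_i) \times
  (U_j \cap Q_i)$ are disjoint, and $|x-y| \leq |Q_i|$ on the $i$th of
  them.

  Since $Q \setminus H$ has positive measure and $E$ has full measure,
  there is a point $x \in E \setminus H$ in the interior of $Q$ at
  which the conclusion of Lemma~\ref{lem:sparse} holds. Let $j \to
  \infty$ through the indices for which $x \in B_j$. Then $U_j \subset
  B(x, 2r_j)$, so eventually $U_j \subset Q$. By \eqref{eq:cs} and
  \eqref{eq:energy},
  \[
  \biggl( \frac{\lambda (U_j \cap H)}{\lambda (U_j)} \biggr)^2
  \leq K \, \frac{S(B(x, 2r_j))}{\lambda (B_j)} \to 0,
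  \]
  so eventually $U_j$ is exposed.

  \smallskip
  \emph{Step 2. The cube $D$ is not exposed.}

  Suppose that $D_0 = D$ is exposed. Given an exposed dyadic cube
  $D_{n-1}$, Step~1 provides an exposed $U_{j_n} \subset D_{n-1}$ with
  $j_n \geq n$. Being open, $U_{j_n}$ is a countable union of dyadic
  cubes of diameter less than $1/n$ whose closures lie in $U_{j_n}$.
  One of these cubes is exposed, and we call it $D_n$. Thus
  \[
  \overline{D_n} \subset U_{j_n} \subset D_{n-1}
  \qquad \text{for all } n \geq 1.
  \]
  By compactness, some point $y$ lies in every $\overline{D_n}$, and
  therefore in every $U_{j_n}$ and every $D_n$. Then $y \in E_U \cap
  D$, so $y \in Q_i$ for some $i$. For large $n$, the dyadic cube
  $D_n$ is smaller than $Q_i$ and meets it. Hence $D_n \subset Q_i
  \subset H$, which is impossible since $D_n$ is exposed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
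  The set $E_U$ is a $G_\delta$-set because the $U_j$ are open. Let $0
  < t < s$. Then \eqref{eq:energy} holds with some exponent $u > t$ in
  place of $t$. Since $I_t (U_j) \leq d^{(u-t)/2} I_u (U_j)$, it holds
  for $t$ as well, with another $K$. Now Proposition~\ref{pro:cover}
  and \eqref{eq:volume} give $\mathscr{M}_\infty^t (E_U \cap D) \geq
  |D|^t$ for every dyadic cube $D$. Hence $E_U \in \mathscr{G}^s
  (\T^d)$ and $\dimh E_U \geq s$.
\end{proof}

\section{Proof of Lemma~\ref{lem:sparse}} \label{sec:lemma}

We use Lebesgue's differentiation theorem \cite{evansgariepy}: if $f$
is integrable, then the mean of $f$ over $B(x,r)$ tends to $f(x)$ as
$r \to 0$, for almost every $x$.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
  Let $f = |Q_i|^t / \lambda (Q_i)$ on $Q_i$, and $f = 0$ outside $H$.
  Then $f \geq 1$ on $H$, and $\int f = \sum |Q_i|^t < \infty$. So for
  almost every $x \notin H$,
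  \[
  \int_{B(x,2r)} f = o(r^d) \qquad \text{as } r \to 0.
  \]
  Fix such an $x$. If $Q_i$ meets $B(x,r)$ and $|Q_i| > r$, then $Q_i
  \cap B(x,2r)$ contains a cube of diameter $r$, and the integral is
  at least $(r / \sqrt{d})^d$. For small $r$ this cannot happen. Then
  every $Q_i$ that meets $B(x,r)$ lies in $B(x,2r)$, and
  \[
  S(B(x,r)) \leq \int_{B(x,2r)} f = o(r^d). \qedhere
  \]
\end{proof}

This completes the proof of Theorem~\ref{the:main}.

\begin{remark}
  Even the differentiation theorem can be avoided. To get
  \eqref{eq:class} for every exponent $\tau < s$, it suffices to have
  the lemma and the proposition for some $t \in (\tau, s)$, and for
  cubes with $\sum |Q_i|^\tau < \infty$. In this case the lemma
  follows from an estimate of Marcinkiewicz type.

  Pick $z_i \in Q_i$ and put $a_i (x) = |Q_i|^t |x - z_i|^{-d}$. Since
  $|x|^{-d\tau/t}$ is integrable on $\T^d$, so is $\sum_i
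  a_i^{\tau/t}$. Hence almost every $x \notin H$ has $\sum_i a_i (x) <
  \infty$ and lies in no $\overline{Q_i}$. For such an $x$, the sum
  $\varepsilon (r)$ of $a_i (x)$ over the cubes that meet $B(x,r)$
  tends to $0$ with $r$. Write $S = S(B(x,r))$. Each of these cubes
  satisfies
  \[
  |Q_i|^t \leq a_i (x) (r + |Q_i|)^d \leq C a_i (x) (r^d + S),
  \]
  where $C$ depends only on $d$. Summing gives $S \leq C \varepsilon
  (r) (r^d + S)$, so $S = o(r^d)$.
\end{remark}

\section{Appendix: Content in place of energy}

The results of \cite{koivusalorams, zhong, he} assume a lower bound on
the content of $U_j$. By \eqref{eq:cs}, this is a weaker assumption
than \eqref{eq:energy}. One more step, the standard device of passing
to maximal dyadic cubes, makes our proof work under this assumption
too. We get the following form of \cite[Theorem~2.5]{he} for the torus.

\begin{theorem}
  Let $0 < t < d$, and suppose that $\lambda (B_j) \leq K
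  \mathscr{M}_\infty^t (U_j)$ for all $j$. Then $\mathscr{M}_\infty^t
  (E_U \cap D) \geq |D|^t$ for every dyadic cube $D$.
\end{theorem}

\begin{proof}
  Suppose that disjoint dyadic cubes $P_k \subset D$ cover $E_U \cap
  D$, and that $\sum |P_k|^t < |D|^t$. Call a dyadic cube $Q \subset
  D$ \emph{heavy} if $\sum_{P_k \subset Q} |P_k|^t \geq |Q|^t$. Every
  $P_k$ is heavy, and $D$ is not. Let $Q_i$ be the maximal heavy
  cubes. They are disjoint, they cover $E_U \cap D$, and $\sum |Q_i|^t
  \leq \sum |P_k|^t$. We define $H$, $S$ and exposed sets from the
  $Q_i$ as before.

  Let $Q \subset D$ be a dyadic cube that lies in no $Q_i$. Then $Q$
  is not heavy, and it contains every $Q_i$ that it meets. Hence
  \[
  \sum_{Q_i \subset Q} |Q_i|^t \leq \sum_{P_k \subset Q} |P_k|^t
  < |Q|^t,
  \]
  and $Q$ is exposed by \eqref{eq:volume}. In particular, $D$ is
  exposed. So is every open set $U \subset D$ with $U \not\subset H$,
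  since it contains a dyadic cube through a point outside $H$.

  Given an exposed dyadic cube $Q \subset D$, choose $x$ and the
  indices $j$ as in Step~1 of Section~\ref{sec:proof}. For large such
  $j$ we have $U_j \subset Q$ and
  \[
  S(U_j) \leq S(B(x,2r_j)) < \lambda (B_j) / K
  \leq \mathscr{M}_\infty^t (U_j).
  \]
  Hence $U_j \not\subset H$, and $U_j$ is exposed. The conclusion of
  Step~1 therefore holds for all $Q \subset D$, and Step~2 shows that
  $D$ is not exposed. This is a contradiction.
\end{proof}

\end{document}
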